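\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape\alph{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sdif}{\mathbin{\triangle}}
\newcommand{\norm}[2]{\lVert #2\rVert_{#1}}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Almost bipartite dependence]{Almost bipartite dependence \\ and a question of Chandgotia and Weiss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A35, 60G25; Secondary 37A25, 42A82}

\begin{abstract}
Chandgotia and Weiss proved that the coordinate $X_0$ of a zero entropy process can be recovered from the coordinates indexed by any return-time set. They asked whether this remains true for the set of times at which a real positive definite sequence exceeds $-\varepsilon$. We show that it does not. For every $\varepsilon>0$ we construct a real positive definite sequence $(a_n)$ with $a_0=1$ and a weakly mixing three-valued process of zero entropy in which $X_0$ is uniform and independent of the whole family $(X_n: n\neq 0,\ a_n>-1+\varepsilon)$. Thus neither Khintchine sets nor $\Delta_3^*$ sets need be predictive. The question does have an affirmative answer for processes whose block entropy grows subpolynomially.
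\end{abstract}

\maketitle

\section{Introduction}

A finite-valued stationary process $(X_n)_{n\in\Z}$ has zero entropy exactly when $X_0$ is a function of $X_1,X_2,\dots$. N. Chandgotia and B. Weiss \cite{CW} call a set $P\subseteq\N$ \emph{predictive} if $X_0$ is a function of $(X_n)_{n\in P}$ for every such process. They proved that the return-time set
\begin{equation*}
\{n\in\N:\ \mu(A\cap T^{-n}A)>0\}
\end{equation*}
is predictive whenever $T$ preserves the probability measure $\mu$ and $\mu(A)>0$. They then asked \cite[Question 6]{CW} whether
\begin{equation}\label{eq.question}
\{n\in\N:\ a_n>-\varepsilon\}
\end{equation}
is predictive for every real positive definite sequence $(a_n)$ and every $\varepsilon>0$. A special case is the Khintchine set $\{n:\mu(A\cap T^{-n}A)>\mu(A)^2-\varepsilon\}$. The sets \eqref{eq.question} are large: they meet the difference set of every set with more than $1+a_0/\varepsilon$ elements. Chandgotia and Weiss expected an affirmative answer.

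We prove that the answer is negative throughout the nontrivial range $0<\varepsilon<a_0$. In our example $X_0$ is independent of all the coordinates with index in \eqref{eq.question} and of their mirror images, and the process is weakly mixing. It follows that the theorem on return-time sets fails once its threshold $0$ is replaced by any positive number, however small, even for sets of measure $1/2$. It also follows that a set can meet every triple $\{p,q,p+q\}$ without being predictive.

Section \ref{ss.entropy} recalls the notions of entropy and prediction that we use. In Section \ref{ss.poly} we approximate the parity function by polynomials of low degree over $\F$. Section \ref{ss.codes} introduces thin codes, which play the role of zero entropy processes on the group of finite subsets of $\N$, and Section \ref{ss.rankone} describes a rank-one transformation whose orbits are partitioned into copies of subgroups of this group. Section \ref{s.main} contains the main result (Theorem \ref{thm.main}), its consequences, and the positive result for slowly growing entropy (Theorem \ref{thm.slow}).

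Several ingredients come from earlier work. The obstruction to predictivity found in \cite{CW} is a set of signed finite sums of an infinite sequence lying in the complement of $P$. It cannot occur here, because the complements of our sets are sum-free. The use of Hamming balls around antipodal points, combined over infinitely many scales, goes back to K\v{r}\'{\i}\v{z} \cite{Kriz} and Forrest \cite{Forrest}. As noted in \cite{CW}, Forrest's construction shows that the sets \eqref{eq.question} need not contain return-time sets. The approximation of parity is a standard tool in circuit complexity \cite{Smolensky,ABFR,AW}. The finite analogue of our process is a matrix of small rank, with nonzero diagonal, whose other nonzero entries lie on the edges of a prescribed graph \cite{Haemers}. Such matrices were built by the polynomial method by Haviv \cite{Haviv}, in connection with the Lov\'asz theta function, and by Golovnev and Haviv \cite{GH} for graphs without short odd cycles.

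A finite example gives only small entropy, and tensor products of such examples destroy the negative correlations. The new step is Theorem \ref{thm.code}, which lowers the entropy to zero while keeping a single positive definite function close to $-1$ at all scales.

\section{Preliminaries}

\subsection{Entropy and prediction}\label{ss.entropy}

We write $\N=\{1,2,\dots\}$. A \textbf{process} is a stationary sequence $X=(X_n)_{n\in\Z}$ of random variables with values in a finite set. For $P\subseteq\Z$ we put $X_P:=(X_n)_{n\in P}$. The \textbf{entropy} of $X$ is
\begin{equation*}
h(X):=\lim_{L\to\infty}\frac{H(X_1,\dots,X_L)}{L},
\end{equation*}
where $H$ denotes Shannon entropy. A set $P\subseteq\N$ is \textbf{predictive} if $H(X_0\mid X_P)=0$ whenever $h(X)=0$. Supersets of predictive sets are predictive. The sets $k\N$ are predictive, since $(X_{kn})_{n\in\Z}$ has zero entropy when $X$ does.

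Let $T$ be an invertible measure-preserving transformation of a standard probability space $(Y,\mu)$, and let $\sigma$ be the shift on $\F^{\Z}$. Suppose that $y\mapsto\kappa_y$ is a measurable family of probability measures on $\F^{\Z}$ with $\kappa_{Ty}=\sigma_*\kappa_y$. Then $\int\delta_y\otimes\kappa_y\,d\mu(y)$ is invariant under $T\times\sigma$, so the coordinates on $\F^{\Z}$ form a process $X$. The Abramov--Rokhlin formula \cite{AR} gives
\begin{equation}\label{eq.ar}
h(X)\le h(T)+\lim_{L\to\infty}\frac1L\int H_{\kappa_y}(X_1,\dots,X_L)\,d\mu(y).
\end{equation}

A \textbf{correlation sequence} is a real positive definite sequence $(a_n)_{n\in\Z}$ with $a_0=1$. Equivalently, it is the covariance sequence of a real centered stationary Gaussian sequence with variance one.

\subsection{Polynomials on the cube}\label{ss.poly}

Let $V$ be the group of finite subsets of $\N$ under symmetric difference, and let $V_D$ be the subgroup of subsets of $\{1,\dots,D\}$. We put $\Omega_D:=\{-1,1\}^D$ and $\Omega:=\{-1,1\}^{\N}$; the space $\Omega_0$ is a single point. For $S\in V$ let
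\begin{equation*}
\chi_S(\xi):=\prod_{i\in S}\xi_i.
\end{equation*}
We regard $\pm1$ as real numbers or as elements of $\F$, according to the context. Since $2$ is invertible in $\F$, every function $F:\Omega_D\to\F$ has a unique expansion
\begin{equation*}
F=\sum_{S\in V_D}\widehat F(S)\chi_S,\qquad \widehat F(S)=2^{-D}\sum_{\xi\in\Omega_D}F(\xi)\chi_S(\xi).
\end{equation*}
The \textbf{spectrum} of $F$ is $\spec F:=\{S:\widehat F(S)\ne0\}$. The \textbf{degree} of $F$ is the largest cardinality of a member of its spectrum. Every member of $\spec(FF')$ has the form $S\sdif S'$ with $S\in\spec F$ and $S'\in\spec F'$.

A probability measure $\nu$ on $\Omega_D$ or on $\Omega$ defines a \textbf{length}
\begin{equation*}
\norm{\nu}{S}:=\nu\{\xi:\chi_S(\xi)=-1\}.
\end{equation*}
It satisfies
\begin{equation}\label{eq.length}
\bigl|\norm{\nu}{S\sdif S'}-\norm{\nu}{S}\bigr|\le\norm{\nu}{S'}\qquad\text{and}\qquad\int\chi_S\,d\nu=1-2\norm{\nu}{S}.
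\end{equation}

The first assertion of the next lemma is the usual interpolation of parity on the middle layers of the cube. The second says that the error lies in an ideal generated by polynomials of low degree with small support.

\begin{lemma}\label{lem.parity}
Let $0<\eta<1$ and $\beta>0$. For every sufficiently large $d$ there are a set $B\subseteq\Omega_d$ with $|B|\le\beta2^d$ and functions $f_0,\dots,f_d:\Omega_d\to\F$ of degree at most $\eta d$ with the following properties, where $\chi:=\chi_{\{1,\dots,d\}}$.
\begin{enumerate}
\item Each $f_i$ agrees with $\chi$ outside $B$.
\item There are functions $u_0,\dots,u_d:\Omega_d\to\F$ such that
\begin{equation*}
1-\chi f_0=\sum_{i=0}^d u_i\,(f_i-f_0).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(\xi)$ be the number of coordinates of $\xi$ equal to $-1$, so that $\chi=(-1)^w$. The integer $\binom{w}{l}$ is the $l$-th elementary symmetric polynomial in the quantities $(1-\xi_i)/2$. Hence its reduction modulo $3$ has degree at most $l$.

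Put $k:=\lfloor\eta d\rfloor$. For large $d$ there is an integer $b$ such that $[b,b+k]$ contains every integer within distance $\eta d/3$ of $d/2$. Define
\begin{equation*}
f:=(-1)^b\sum_{l=0}^k(-2)^l\binom{w-b}{l}\pmod 3.
\end{equation*}
By Vandermonde's identity, $\binom{w-b}{l}$ is an integer combination of $\binom w0,\dots,\binom wl$. Thus $f$ has degree at most $k$. By the binomial theorem, $f=\chi$ whenever $b\le w\le b+k$. Hoeffding's inequality shows that $B_0:=\{f\ne\chi\}$ has density
\begin{equation*}
\theta\le2\exp(-2\eta^2d/9).
\end{equation*}

Choose $s_0,\dots,s_d\in\Omega_d$ independently and uniformly, and multiply points of $\Omega_d$ coordinatewise. The expected size of $\bigcap_i s_iB_0$ is $2^d\theta^{d+1}$, which is less than $1$ for large $d$. Fix a choice for which this intersection is empty, and put
\begin{equation*}
f_i(\xi):=\chi(s_i)f(s_i\xi),\qquad B:=\bigcup_{i=0}^d s_iB_0.
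\end{equation*}
Then $f_i$ has degree at most $k$ and agrees with $\chi$ outside $s_iB_0$. The density of $B$ is at most $(d+1)\theta$, which tends to zero. This proves a).

For every $\xi$ there is a first index $i$ with $f_i(\xi)=\chi(\xi)$. Set $u_i(\xi):=\chi(\xi)$ for this index and $u_l(\xi):=0$ for the others. Since $\chi^2=1$, assertion b) follows.
\end{proof}

\subsection{Thin codes}\label{ss.codes}

A \textbf{word} is an element of the compact group $\F^V$. A \textbf{code} is a closed linear subspace $C\subseteq\F^V$ that is invariant under all translations $c\mapsto c(U\sdif\cdot)$, $U\in V$. The Haar probability measure of $C$ is invariant under these translations and under addition of any word of $C$. We call $C$ \textbf{thin} if there are integers $0=D_0<D_1<\cdots$ such that
\begin{equation}\label{eq.thin}
\dim\{c|_{V_{D_j}}:c\in C\}\le2^{D_j-j}\qquad\text{for all }j.
\end{equation}
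By translation invariance, the same bound then holds on every coset of $V_{D_j}$.

Thin codes will be obtained from the following proposition.

\begin{prop}\label{prop.limit}
Let $0=D_0<D_1<\cdots$. Suppose that sets $\Sigma_j\subseteq\Omega_{D_j}$ and functions $F_j:\Omega_{D_j}\to\F$ satisfy, for every $j$, the following conditions:
\begin{enumerate}
\item $|\Sigma_j|\le2^{D_j-j}$, and $\Sigma_{j+1}$ projects into $\Sigma_j$;
\item $F_j$ vanishes outside $\Sigma_j$;
\item $\widehat F_{j+1}$ agrees with $\widehat F_j$ on $V_{D_j}$.
\end{enumerate}
Then the word $M$ defined by $M|_{V_{D_j}}=\widehat F_j$ belongs to a thin code.
\end{prop}

\begin{proof}
Let $C$ consist of the words $c$ such that, for all $j\ge0$ and $U\in V$, the function
\begin{equation*}
\sum_{S\in V_{D_j}}c(U\sdif S)\chi_S
\end{equation*}
on $\Omega_{D_j}$ vanishes outside $\Sigma_j$. This is a code. The functions vanishing outside $\Sigma_j$ form a space of dimension $|\Sigma_j|$, so \eqref{eq.thin} holds.

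Given $j$ and $U$, choose $k\ge j$ with $U\in V_{D_k}$. Write $U=U'\cup U''$, where $U'=U\cap\{1,\dots,D_j\}$ and $U''=U\setminus U'$. Write the points of $\Omega_{D_k}$ as $(\xi,\omega)$ with $\xi\in\Omega_{D_j}$. Then
\begin{equation*}
\sum_{S\in V_{D_j}}M(U\sdif S)\chi_S(\xi)=\chi_{U'}(\xi)\,2^{D_j-D_k}\sum_\omega F_k(\xi,\omega)\chi_{U''}(\omega).
\end{equation*}
If $\xi\notin\Sigma_j$, every term on the right vanishes by a) and b). Hence $M\in C$.
\end{proof}

\subsection{A rank-one transformation}\label{ss.rankone}

We use a variant of Chacon's transformation \cite{Chacon}. For cutting and stacking, and for the facts that rank-one transformations are ergodic and have zero entropy, see \cite{Ferenczi}.

Fix integers $m_i\ge2$ for $i\ge1$. The first tower is a single interval and has height $h_1=1$. Cut the $i$-th tower, of height $h_i$, into $4m_i$ columns of equal width, and group them into $2m_i$ consecutive pairs. Put one spacer level on top of the second column of each of the last $m_i$ pairs. Then stack all the columns from left to right. The resulting tower has height
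\begin{equation}\label{eq.heights}
h_{i+1}=4m_ih_i+m_i.
\end{equation}
This step multiplies the total measure by $1+1/(4h_i)$. The product of these factors converges, so after normalization we obtain a rank-one transformation $T$ of a probability space $(Y,\mu)$. Invariant null sets are discarded without comment.

Let $Y_i$ be the union of the levels of the $i$-th tower. These sets increase to $Y$. The \textbf{generation} $g(y)$ of a point $y$ is the least $i$ with $y\in Y_i$. For $i\ge g(y)$, put $e_i(y):=1$ if $y$ lies in the first column of its pair when the $i$-th tower is cut, and $e_i(y):=-1$ otherwise. Let $V^g$ be the group of finite subsets of $\{g,g+1,\dots\}$. For $S\in V^{g(y)}$ define
\begin{equation*}
n(y,S):=\sum_{i\in S}e_i(y)h_i,\qquad\varphi_S(y):=T^{n(y,S)}y.
\end{equation*}
Finally, for $S\in V$ let
\begin{equation*}
\Lambda(S):=\Bigl\{\sum_{i\in S}\pm h_i\Bigr\},\qquad\Lambda:=\bigcup_{S\in V}\Lambda(S),
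\end{equation*}
where all choices of signs are allowed.

\begin{prop}\label{prop.rankone}
The following assertions hold.
\begin{enumerate}
\item The maps $\varphi_S$, $S\in V^g$, form a free action of $V^g$ on the set of points of generation $g$.
\item The set $\Lambda$ has density zero.
\item The transformation $T$ is weakly mixing.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\varphi_{\{i\}}$ moves a point of $Y_i$ to the other column of its pair and keeps its level in the $i$-th tower. So it reverses $e_i$, and it preserves the generation and the signs $e_l$ with $l<i$. It moves the point vertically inside the $(i+1)$-st tower, so it also preserves the signs $e_l$ with $l>i$. It follows that $\varphi_S\varphi_{S'}=\varphi_{S\sdif S'}$.

By \eqref{eq.heights} we have $h_{i+1}\ge4h_i$. If $\max S=i$, every element of $\Lambda(S)$ therefore has absolute value at least $h_i/2$. Since $T$ is aperiodic, the action is free. Moreover, $\Lambda\cap[-N,N]$ has at most $3^i$ elements, where $i$ is the largest index with $h_i\le2N$. As $h_i\ge4^{i-1}$, this is $O(N^{\log_43})$. We have proved a) and b).

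For c), let $\psi\circ T=\lambda\psi$ with $|\psi|=1$. Choose functions $\psi_i$, constant on the levels of the $i$-th tower, such that $\psi_i\to\psi$ in $L^2$. The map $T^{h_i}$ preserves the level in that tower on the first columns of all pairs. The map $T^{h_i+1}$ does so on the second columns of all pairs carrying a spacer, except the last one. Both sets of columns have measure at least $\mu(Y_i)/8$. Hence
\begin{equation*}
|\lambda^n-1|\,\bigl(\mu(Y_i)/8\bigr)^{1/2}\le2\norm{2}{\psi-\psi_i}\qquad\text{for }n=h_i\text{ and }n=h_i+1.
\end{equation*}
Thus $\lambda^{h_i}\to1$ and $\lambda^{h_i+1}\to1$, so $\lambda=1$. Together with ergodicity this gives weak mixing.
\end{proof}

\section{A question of Chandgotia and Weiss}\label{s.main}

Our main result is the following.

\begin{thm}\label{thm.main}
For every $\varepsilon>0$ there are a correlation sequence $(a_n)$ and a weakly mixing $\F$-valued process $X$ with $h(X)=0$ such that $X_0$ is uniformly distributed and independent of
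\begin{equation*}
\bigl(X_n:\ n\in\Z\setminus\{0\},\ a_n>-1+\varepsilon\bigr).
\end{equation*}
\end{thm}

The proof has two parts. Part A solves the corresponding problem for codes on $V$, and Part B transfers the solution to $\Z$. Part C gives the consequences and the positive result.

\subsection{Part A}

We look for a word in a thin code whose support consists of the origin and of points almost antipodal to it.

\begin{thm}\label{thm.code}
For every $0<\delta<1$ there are a thin code $C$, a word $M\in C$ and a probability measure $\nu$ on $\Omega$ such that $M(\varnothing)=1$ and
\begin{equation*}
\norm{\nu}{S}\ge1-\delta\qquad\text{whenever }S\ne\varnothing\text{ and }M(S)\ne0.
\end{equation*}
\end{thm}

\begin{proof}
Informally, at each stage the word is kept as a sum of translates of pieces of small diameter. Each piece is extended along its own block of new coordinates. The measure on that block is chosen to depend on the position of the piece, so that the added part of the support becomes almost antipodal to the origin.

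Put $\delta_j:=\delta(1-2^{-j})$. We construct by induction $D_j$, $\Sigma_j$ and $F_j$ as in Proposition \ref{prop.limit}, together with probability measures $\nu_j$ on $\Omega_{D_j}$ such that $\nu_{j+1}$ projects to $\nu_j$. We also maintain the following two conditions.
\begin{enumerate}
\item[(i)] $\widehat F_j(\varnothing)=1$, and $\norm{\nu_j}{S}\ge1-\delta_j$ for every nonempty $S\in\spec F_j$.
\item[(ii)] There is a finite decomposition
\begin{equation}\label{eq.decomp}
F_j=\sum_{t=1}^r\chi_{G_t}E_t
\end{equation}
with $G_t\in V_{D_j}$, in which each $E_t:\Omega_{D_j}\to\F$ vanishes outside $\Sigma_j$ and satisfies $\norm{\nu_j}{S}\le\delta_j$ for all $S\in\spec E_t$.
\end{enumerate}
Condition (ii) implies that $F_j$ vanishes outside $\Sigma_j$. For $j=0$ take $D_0=0$, $\Sigma_0=\Omega_0$ and $F_0=1$, with $r=1$, $G_1=\varnothing$ and $E_1=1$.

Suppose that stage $j$ is complete. Apply Lemma \ref{lem.parity} with
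\begin{equation*}
\eta:=\delta2^{-j-1}=\delta_{j+1}-\delta_j,\qquad\beta:=\frac1{2r},
\end{equation*}
and let $d$, $B$, $f_i$, $u_i$ be the resulting objects. Put $D_{j+1}:=D_j+rd$, and split the new coordinates into blocks $J_1,\dots,J_r$ of size $d$. Write $f_{i,t}$ and $u_{i,t}$ for $f_i$ and $u_i$ evaluated on the coordinates in $J_t$.

Let $\Sigma_{j+1}$ consist of the points that project into $\Sigma_j$ and whose restriction to at least one block $J_t$ lies in $B$. Then
\begin{equation*}
|\Sigma_{j+1}|\le|\Sigma_j|\,r\beta\,2^{rd}\le2^{D_{j+1}-j-1}.
\end{equation*}
Define
\begin{equation}\label{eq.step}
F_{j+1}:=\sum_{t=1}^r\chi_{G_t}E_t\,(1-\chi_{J_t}f_{0,t})=F_j-\sum_{t=1}^r\chi_{G_t\cup J_t}E_tf_{0,t}.
\end{equation}
Since $f_0$ has degree less than $d$, every member of the spectrum of the $t$-th term in the last sum meets $J_t$. Hence $\widehat F_{j+1}$ agrees with $\widehat F_j$ on $V_{D_j}$.

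The measure $\nu_{j+1}$ is the law of the following random point. First choose $\xi\in\Omega_{D_j}$ according to $\nu_j$. Then fill in the blocks independently, as follows.
\begin{itemize}
\item If $\chi_{G_t}(\xi)=-1$, set all coordinates in $J_t$ equal to $1$.
\item If $\chi_{G_t}(\xi)=1$, set one uniformly chosen coordinate in $J_t$ equal to $-1$ and the others equal to $1$.
\end{itemize}
In both cases $\chi_{G_t\cup J_t}=-1$. Also, a given coordinate of $J_t$ equals $-1$ with probability at most $1/d$. Therefore
\begin{equation}\label{eq.twist}
\norm{\nu_{j+1}}{G_t\cup J_t}=1,\qquad\norm{\nu_{j+1}}{S'}\le\eta\quad\text{if }S'\subseteq J_t\text{ and }|S'|\le\eta d.
\end{equation}
The lengths of the members of $V_{D_j}$ do not change.

We check (i) at stage $j+1$. By \eqref{eq.step}, a member of $\spec F_{j+1}$ either belongs to $\spec F_j$ or has the form
\begin{equation*}
(G_t\cup J_t)\sdif S\sdif S',\qquad S\in\spec E_t,\quad S'\in\spec f_{0,t}.
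\end{equation*}
The first case is covered by (i) at stage $j$. In the second case \eqref{eq.length}, \eqref{eq.twist} and (ii) at stage $j$ show that the length is at least $1-\delta_j-\eta=1-\delta_{j+1}$.

To check (ii), insert Lemma \ref{lem.parity} b) into \eqref{eq.step} and expand each $u_{i,t}$ in characters. This gives
\begin{equation*}
F_{j+1}=\sum_{t=1}^r\sum_{i=0}^d\sum_{U\subseteq J_t}\chi_{G_t\cup U}\,\Bigl(\widehat u_{i,t}(U)\,E_t\,(f_{i,t}-f_{0,t})\Bigr).
\end{equation*}
Each function in the large parentheses vanishes outside $\Sigma_{j+1}$, because $E_t$ vanishes outside $\Sigma_j$ and $f_i-f_0$ vanishes outside $B$. The members of its spectrum have the form $S\sdif S'$ with $S\in\spec E_t$, $S'\subseteq J_t$ and $|S'|\le\eta d$. By \eqref{eq.length} and \eqref{eq.twist} their lengths are at most $\delta_j+\eta=\delta_{j+1}$. The induction is complete.

Let $\nu$ be the measure on $\Omega$ with marginals $\nu_j$, and take $M$ and $C$ from Proposition \ref{prop.limit}. The required properties follow from (i).
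\end{proof}

\subsection{Part B}

From now on we assume, as we may, that $\varepsilon<1$. Take $C$, $M$ and $\nu$ from Theorem \ref{thm.code} with $\delta=\varepsilon/4$. Construct the system of Section \ref{ss.rankone} with
\begin{equation*}
\sum_{i\ge1}\frac1{m_i}\le\frac\varepsilon6.
\end{equation*}
Define
\begin{equation*}
R:=\bigcup\bigl\{\Lambda(S):\ S\ne\varnothing,\ M(S)\ne0\bigr\}\subseteq\Z\setminus\{0\}.
\end{equation*}
We begin with the correlation sequence.

\begin{prop}\label{prop.corr}
There is a correlation sequence $(a_n)$ such that $a_n\le-1+\varepsilon$ for every $n\in R$.
\end{prop}

\begin{proof}
For $\xi\in\Omega$ put $b_i:=(1-\xi_i)/2\in\{0,1\}$. Let $\alpha_0:=0$, and let $\alpha_i$ be the unique real number with
\begin{equation*}
0\le\alpha_i-\alpha_{i-1}<\frac1{h_i},\qquad h_i\alpha_i\equiv\frac{b_i}2\pmod1.
\end{equation*}
The limit $\alpha(\xi):=\lim_i\alpha_i$ is a Borel function of $\xi$. By \eqref{eq.heights},
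\begin{equation*}
0\le h_i(\alpha(\xi)-\alpha_i)\le h_i\sum_{l>i}\frac1{h_l}\le\frac{4h_i}{3h_{i+1}}\le\frac1{3m_i}.
\end{equation*}
So for $n\in\Lambda(S)$ the number $n\alpha(\xi)$ differs from $\frac12\sum_{i\in S}b_i$ modulo $1$ by at most $\sum_i1/(3m_i)$. Consequently
\begin{equation*}
\bigl|\cos(2\pi n\alpha(\xi))-\chi_S(\xi)\bigr|\le\frac{2\pi}3\sum_{i\ge1}\frac1{m_i}\le\frac\varepsilon2.
\end{equation*}
The formula $a_n:=\int\cos(2\pi n\alpha(\xi))\,d\nu(\xi)$ defines a correlation sequence. If $n\in\Lambda(S)$ with $S\ne\varnothing$ and $M(S)\ne0$, then by \eqref{eq.length}
\begin{equation*}
a_n\le1-2\norm{\nu}{S}+\frac\varepsilon2\le-1+2\delta+\frac\varepsilon2=-1+\varepsilon.\qedhere
\end{equation*}
\end{proof}

Next we define the process. For $y\in Y$, identify $\Z$ with the orbit of $y$ through $k\mapsto T^ky$. The orbits of the actions in Proposition \ref{prop.rankone} a) then partition $\Z$ into \textbf{classes}. If $T^ky$ has generation $g$, the class of $k$ is
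\begin{equation*}
\{k+n(T^ky,S):\ S\in V^g\},
\end{equation*}
and we say that this class has generation $g$. Two integers in the same class differ by an element of $\Lambda$.

In each class choose a representative $k$ and a Haar-distributed word $c\in C$, independently for different classes, and put
\begin{equation}\label{eq.process}
X_{k+n(T^ky,S)}:=c(S)\qquad(S\in V^g).
\end{equation}
Changing the representative replaces $c$ by a translate. So the law $\kappa_y$ of $(X_n)_{n\in\Z}$ does not depend on the representatives, and $\kappa_{Ty}=\sigma_*\kappa_y$. The marginal of $\kappa_y$ on a finite interval is determined by which of its points share a class and by the sets $S$ relating them. These data are measurable in $y$ and take countably many values, so $y\mapsto\kappa_y$ is measurable. As in Section \ref{ss.entropy}, we obtain a process $X$.

\begin{prop}\label{prop.process}
The process $X$ has the following properties.
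\begin{enumerate}
\item $X_0$ is uniform and independent of $(X_n:n\in\Z\setminus(R\cup\{0\}))$.
\item $h(X)=0$.
\item $X$ is weakly mixing.
\end{enumerate}
\end{prop}

\begin{proof}
For a), fix $y$ and use $0$ as the representative of its class. Replacing the word $c$ of this class by $c+M$ preserves $\kappa_y$. It adds $M(\varnothing)=1$ to $X_0$. Any other coordinate that it changes has index $n(y,S)$ with $S\ne\varnothing$ and $M(S)\ne0$, and this index lies in $R$. Thus the conditional law of $X_0$, given $y$ and the coordinates outside $R\cup\{0\}$, is invariant under addition of $1$. It is therefore uniform, which proves a).

For b), we count the patterns that can appear on a tiling of the classes. Fix $g_0$, and then $j$ with $D_j\ge g_0$, where $(D_j)$ is the sequence in \eqref{eq.thin}. Split every class of generation $g\le g_0$ into orbits of the finite group $V^g\cap V_{D_j}$, and call these orbits tiles. A tile has at least $2^{D_j-g_0+1}$ elements and diameter at most $K:=h_1+\dots+h_{D_j}$. The tiles are disjoint, so at most
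\begin{equation*}
(L+2K)\,2^{g_0-1-D_j}
\end{equation*}
of them meet $\{1,\dots,L\}$.

By \eqref{eq.process}, the restriction of $X$ to a tile is the restriction of a word of $C$ to part of a coset of $V_{D_j}$. By \eqref{eq.thin}, its entropy under $\kappa_y$ is at most $2^{D_j-j}\log3$. An integer $k$ that lies in no tile satisfies $T^ky\notin Y_{g_0}$, and $X_k$ has entropy at most $\log 3$. Subadditivity gives
\begin{equation*}
\int H_{\kappa_y}(X_1,\dots,X_L)\,d\mu(y)\le\Bigl((L+2K)\,2^{g_0-1-j}+L\,\mu(Y\setminus Y_{g_0})\Bigr)\log3.
\end{equation*}
Since $h(T)=0$, inequality \eqref{eq.ar} yields
\begin{equation*}
h(X)\le\bigl(2^{g_0-1-j}+\mu(Y\setminus Y_{g_0})\bigr)\log3.
\end{equation*}
Let $j\to\infty$ and then $g_0\to\infty$.

For c), let $\Phi$ and $\Psi$ be bounded functions of $X_{-w},\dots,X_w$. Put $\overline\Phi(y):=\int\Phi\,d\kappa_y$, and define $\overline\Psi$ in the same way. If $n\notin\Lambda+[-2w,2w]$, no class meets both $[-w,w]$ and $n+[-w,w]$. The two blocks of coordinates are then independent under every $\kappa_y$, so
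\begin{equation*}
\E\bigl[\Phi\cdot(\Psi\circ\sigma^n)\bigr]=\int\overline\Phi\cdot(\overline\Psi\circ T^n)\,d\mu.
\end{equation*}
By Proposition \ref{prop.rankone} b), this holds for all $n$ outside a set of density zero. By Proposition \ref{prop.rankone} c), the right-hand side tends to $\E\Phi\cdot\E\Psi$ along a set of density one. Such functions are dense in $L^2$, so $X$ is weakly mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.corr}, the set $\{n\ne0:a_n>-1+\varepsilon\}$ is disjoint from $R\cup\{0\}$. Now apply Proposition \ref{prop.process}.
\end{proof}

\subsection{Part C}

The first assertion below answers the question of Chandgotia and Weiss for every threshold. Recall that a subset of $\N$ is a \textbf{$\Delta_3^*$ set} if it meets $\{p,q,p+q\}$ for all $p,q\in\N$.

\begin{cor}\label{cor.main}
The following assertions hold.
\begin{enumerate}
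\item Let $\rho>0$. The set $\{n\in\N:a_n>-\rho\}$ is predictive for every correlation sequence $(a_n)$ if and only if $\rho\ge1$.
\item For every $\eta>0$ there are a probability-preserving transformation $U$ and an event $A$ of probability $1/2$ such that $\{n\in\N:\Pr(A\cap U^{-n}A)>\eta\}$ is not predictive. In particular, Khintchine sets need not be predictive.
\item There is a $\Delta_3^*$ set that is not predictive.
\end{enumerate}
\end{cor}

\begin{proof}
Given a correlation sequence $(a_n)$, let $(W_n)$ be a centered stationary Gaussian sequence with covariance $(a_n)$.

For $\rho<1$, assertion a) is Theorem \ref{thm.main} with $\varepsilon=1-\rho$. If $\rho\ge1$ and the set is not all of $\N$, then $a_k=-1$ for some $k\ge1$. Hence $W_{n+k}=-W_n$ almost surely, and the set contains the predictive set $2k\N$.

For b), take $(a_n)$ from Theorem \ref{thm.main}. Let $U$ be the shift of $(W_n)$ and let $A:=\{W_0>0\}$. Then
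\begin{equation*}
\Pr(A\cap U^{-n}A)=\frac14+\frac{\arcsin a_n}{2\pi}.
\end{equation*}
If $\varepsilon$ is small enough, this is at most $\eta$ whenever $a_n\le-1+\varepsilon$. So the set in b) is contained in a set that is not predictive.

For c), take $(a_n)$ from Theorem \ref{thm.main} with $\varepsilon=1/4$. We have
\begin{equation*}
0\le\E(W_0+W_p+W_{p+q})^2=3+2(a_p+a_q+a_{p+q}).
\end{equation*}
Thus one of $a_p,a_q,a_{p+q}$ is at least $-1/2$, and $\{n\in\N:a_n>-3/4\}$ is a $\Delta_3^*$ set.
\end{proof}

We finish by showing that the block entropy of any counterexample must grow at least like a power of the block length. The proof combines the chain rule argument of \cite[Theorem 1]{CW} with the Gaussian rounding of Karger, Motwani and Sudan \cite{KMS}.

\begin{thm}\label{thm.slow}
Let $(a_n)$ be a correlation sequence, let $0<\rho<1$, and put $P:=\{n\in\N:a_n>-\rho\}$. If a process $X$ satisfies $H(X_0\mid X_P)>0$, then
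\begin{equation*}
\liminf_{L\to\infty}\frac{\log H(X_1,\dots,X_L)}{\log L}\ge\frac{2\rho}{1+\rho}.
\end{equation*}
In particular, $X_0$ is a function of $X_P$ whenever $H(X_1,\dots,X_L)\le L^{o(1)}$.
\end{thm}

\begin{proof}
Fix $s$ with $\frac{1-\rho}{1+\rho}<s<1$ and put $\tau:=\sqrt{2s\ln L}$. Let $(W_n)$ be a centered stationary Gaussian sequence with covariance $(a_n)$. The random set $\{n\in\{1,\dots,L\}:W_n>\tau\}$ has expected size $L^{1-s+o(1)}$.

Call a pair $n<n'$ bad if $n'-n\notin P$. For a bad pair, $W_n+W_{n'}$ has variance at most $2(1-\rho)$, so
\begin{equation*}
\Pr(W_n>\tau,\ W_{n'}>\tau)\le\exp\Bigl(-\frac{\tau^2}{1-\rho}\Bigr)=L^{-2s/(1-\rho)}.
\end{equation*}
The expected number of bad pairs in the random set is therefore at most $L^{2-2s/(1-\rho)}$. By the choice of $s$, this exponent is less than $1-s$. Deleting one point from each bad pair, we find a set $Q\subseteq\{1,\dots,L\}$ with $|Q|\ge L^{1-s+o(1)}$ all of whose positive differences lie in $P$.

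The chain rule and stationarity give
\begin{equation*}
H(X_1,\dots,X_L)\ge H(X_Q)=\sum_{n\in Q}H\bigl(X_n\mid X_{Q\cap(n,\infty)}\bigr)\ge|Q|\,H(X_0\mid X_P).
\end{equation*}
So the lower limit in the statement is at least $1-s$. Letting $s$ decrease to $\frac{1-\rho}{1+\rho}$ completes the proof.
\end{proof}

\end{document}
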